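\documentclass[11pt,leqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=22 true cm, totalwidth=14 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cQ{{\mathcal Q}}
\def\bW{{\mathbf W}}
\def\bc{\mathbin{\widehat{\otimes}_{\F_1}}}
\def\bcl{\mathbin{\widehat{\otimes}^{\,\ell^1}_{\F_1}}}
\def\indlim{\mathop{\text{``}\varinjlim\text{''}}}

\title[The Fargues-Fontaine ring as a base change from $\F_1$]
{The Fargues-Fontaine ring as a base change from $\F_1$: a short proof}
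\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bambozzi, Ben-Bassat and Kremnizer which
presents the Fargues-Fontaine ring $A_\kappa^+$ of the completed Puiseux field
over $\F_p$ as the base change of a normed monoid. The isomorphism sends $T^q$ to
$[t^q]$. It is an isometry because, for all but finitely many Gauss norms, the
terms of a given finite sum have distinct sizes. The theorem is proved for the
non-Archimedean base change, and we show that this choice is forced: for the
$\ell^1$ base change no isomorphism exists.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{BBK} Bambozzi, Ben-Bassat and Kremnizer set up an analytic geometry over
$\F_1$ in which normed monoids take the place of Banach algebras. Their main
theorem, Theorem 6.4 of \cite{BBK}, concerns the completion $\kappa$ of the field
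of Puiseux series over $\F_p$. It says that the Fr\'echet algebra $A_\kappa^+$ of
Fargues and Fontaine \cite{FF} is the base change of the normed monoid $\cQ_r^+$
of non-negative rationals to a bornological version $(\Q_p)_{(0,\infty)}$ of the
$p$-adic numbers. The aim of this note is to give a short and self-contained
proof (cf. Theorem \ref{thm:main}).

A word on the statement is needed first. Two base changes are defined in
\cite{BBK}: the default one uses $\ell^1$-norms and the non-Archimedean one uses
max norms. Remark 2.2 of \cite{BBK} allows either to be used throughout, on the
grounds that the results are the same. For rational exponents they are not. We
prove the whole theorem for the non-Archimedean base change. With the $\ell^1$
base change the theorem is false, and so is the identification of $\kappa$ with
which its statement opens (cf. Proposition \ref{prop:false}).

The argument of \cite{BBK} matches the $p$-adic digits of the two sides as
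bornological sets, passes between sums and suprema by a cofinality theorem, and
obtains the ring structure from the uniqueness of strict $p$-rings. Matching
digits is not an additive operation, and the substance of the theorem is that the
ring isomorphism respects the norms. The closest earlier result known to us is in
Section 2.3 of Kedlaya's paper \cite{Ked}. For the Cohen ring of $k((t))$ with a
suitable Frobenius lift, he compares the partial valuations read off from the
coefficients of a Laurent series with those read off from its Teichm\"uller
digits. He does so by twisting with a high power of Frobenius and approximating
the digits by powers of their lifts. The equality of norms proved below is thus
of a known kind, and we claim novelty only for its proof and for the
counterexample.

Our proof never computes the digits of a sum of monomials. The norm of a single
monomial is evident, and two monomials with different exponents have the same
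Gauss norm for at most one value of the parameter. Away from finitely many values
the ultrametric inequality is therefore an equality, and continuity takes care of
the rest. Neither Frobenius twists, nor partial valuations, nor the uniqueness of
strict $p$-rings are needed. Passing to a generic radius is a standard device; we
borrow it from the treatment of the Gauss norms in Lurie's lectures \cite{Lur}.

Section 1 recalls the base change and checks that it commutes with countable
projective limits. Section 2 recalls the Gauss norms and proves the theorem,
together with its variants for $A_\kappa$ and for other groups of exponents. The
appendix, on which the proof does not depend, deals with the $\ell^1$ base change.
No result of \cite{BBK} is used.

\begin{notation}
The following conventions hold throughout.
\begin{itemize}
\item $p$ is a prime, $0<r<1$ is a real number, and $|p|=p^{-1}$ in $\Q_p$.
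\item $\cQ_r$ is the group $\Q$ with the norm $q\mapsto r^q$, and $\cQ_r^+$ is its
submonoid $\Q^+=\Q_{\ge 0}$. We omit the additional base point of a normed set,
which base change sends to zero.
\item Elements of the monoid rings of $\Q$ and $\Q^+$, and of their completions,
are written $\sum_q a_qT^q$.
\item $\kappa$ is the completion of $\bigcup_n\F_p((t^{1/n}))$, normalized by
$|t|=r$, and $\kappa^\circ$ is its valuation ring. The field $\kappa$ is perfect,
hence perfectoid.
\item A family of non-negative reals \emph{tends to zero} if, for each
$\epsilon>0$, only finitely many of its members exceed $\epsilon$.
\end{itemize}
\end{notation}

\section{Base change to bornological rings}

A \emph{Banach module} will mean a complete normed abelian group, the morphisms
being the additive maps $u$ with $\|u(x)\|\le C\|x\|$ for some $C$. As in
\cite{BBK}, a \emph{bornological module} is an ind-object $\indlim E_i$ of Banach
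modules with injective transition maps, and a \emph{bornological ring} is a
commutative ring object among these. Morphisms are determined by their effect on
the underlying groups $\bigcup_i E_i$. Hence a multiplicative isomorphism of the
bornological modules underlying two bornological rings is an isomorphism of
bornological rings.

\begin{defn}\label{defn:base_change}
Let $M$ be a set with a norm $|\cdot|:M\to\R_{>0}$ and let $E$ be a Banach module.
The \emph{base change} $M\bc E$ is the Banach module of families $(a_m)_{m\in M}$
in $E$ such that $\|a_m\|\,|m|$ tends to zero, with the norm
$\max_m\|a_m\|\,|m|$. For a bornological module one puts
$M\bc\indlim E_i=\indlim\,(M\bc E_i)$.
\end{defn}

If $M$ is a normed monoid and the coefficients form a non-Archimedean ring, the
base change is a ring under convolution. The coefficient ring that we need is
given as a projective limit, so we begin by writing such limits as ind-objects.

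\begin{lemma}\label{lemma:limit}
Let $E_1\leftarrow E_2\leftarrow\cdots$ be a system of Banach modules, $E$ its
limit as an abelian group, and $\|x\|_n$ the norm of the $n$-th component of
$x\in E$. For $\phi:\N_{\ge1}\to\N_{\ge1}$ put
\[
\|x\|_\phi=\sup_n\frac{\|x\|_n}{\phi(n)},\qquad
E_\phi=\{x\in E \mid \|x\|_\phi<\infty\}.
\]
Then the bornological limit $\varprojlim E_n$ is $\indlim_\phi E_\phi$.
\end{lemma}
\begin{proof}
The $E_\phi$ are complete and form a filtered system of inclusions. A compatible
family of bounded maps from a Banach module $V$ to the $E_n$ is the same as an
additive map $V\to E$ which is bounded into some $E_\phi$. This is the universal
property for Banach modules $V$, and it extends formally to ind-objects.
\end{proof}

The next statement is the non-Archimedean form of Proposition 4.7 of \cite{BBK},
for countable systems.

\begin{prop}\label{prop:commute}
The identity on families of coefficients is an isomorphism
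\[
M\bc\varprojlim E_n\cong\varprojlim\,(M\bc E_n).
\]
\end{prop}
\begin{proof}
By Lemma \ref{lemma:limit} the right-hand side is $\indlim F_\phi$, where $F_\phi$
consists of the families $f=(a_m)$ in $E$ such that $\|a_m\|_n|m|$ tends to zero
for each $n$ and $\|f\|_\phi=\sup_m\|a_m\|_\phi|m|$ is finite. With
$\phi'(n)=n\phi(n)$, it suffices to check that there are contracting inclusions
\[
M\bc E_\phi\subset F_\phi\subset M\bc E_{\phi'}.
\]
The first is clear. For the second let $f\in F_\phi$ and $\epsilon>0$. The
inequality $\|a_m\|_n|m|/\phi'(n)\le\epsilon$ holds for every $m$ when
$n\ge\|f\|_\phi/\epsilon$, and for all but finitely many $m$ when $n$ is one of
the finitely many other indices. So $\|a_m\|_{\phi'}|m|$ tends to zero.
\end{proof}

\begin{exa}\label{exa:Qp}
Let $K_n$ be $\Q_p$ with the norm $\max\{|\cdot|^{1/n},|\cdot|^n\}$. Since the
intervals $[1/n,n]$ exhaust $(0,\infty)$, the bornological ring of Example 4.4 of
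\cite{BBK} is
\[
(\Q_p)_{(0,\infty)}=\varprojlim K_n .
\]
For $f=\sum a_qT^q\in\Q_p[\Q^+]$ and $s>0$ put
\[
|f|_s=\max_q|a_q|^s r^q .
\]
By Definition \ref{defn:base_change}, $\cQ_r^+\bc K_n$ is the completion of
$\Q_p[\Q^+]$ for the norm $\max\{|\cdot|_{1/n},|\cdot|_n\}$.
\end{exa}

\section{The Fargues-Fontaine ring over $\F_1$}

\subsection{Recall on the Gauss norms}

Let $W=W_p(\kappa^\circ)$ and $\bW_\kappa=W[1/p][1/[t]]$. We use only the basic
facts on the Witt vectors of a perfect ring (cf. Chapter II of \cite{Ser}): $W$ is
a $p$-torsion-free $\Z_p$-algebra with $W/pW=\kappa^\circ$, the Teichm\"uller map
$[\cdot]$ is multiplicative and functorial, and each element of $W$ has a unique
expansion $\sum_{n\ge0}[x_n]p^n$. Accordingly each $x\in\bW_\kappa$ is uniquely
$\sum_{n\gg-\infty}[x_n]p^n$ with $(x_n)$ a bounded sequence in $\kappa$. Its
\emph{Gauss norms} are
\[
|x|_s=\sup_n|x_n|\,p^{-sn},\qquad 0<s<\infty .
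\]
Since $[c]x=\sum[cx_n]p^n$, we have
\begin{equation}\label{eqn:homog}
|p^m[c]x|_s=p^{-sm}\,|c|\,|x|_s\qquad(m\in\Z,\ c\in\kappa).
\end{equation}

The following lemma is standard (cf. Chapter 1 of \cite{FF}), and its first part
is already needed to define $A_\kappa^+$. We include the proof for completeness.

\begin{lemma}\label{lemma:gauss}
Each $|\cdot|_s$ is an ultrametric, submultiplicative norm on $\bW_\kappa$. For
fixed $x$ the function $s\mapsto|x|_s$ is continuous.
\end{lemma}
\begin{proof}
By \eqref{eqn:homog} it is enough to consider $x,y\in W$. Fix $n$ and let $c$ have
the largest absolute value among $x_0,\dots,x_n,y_0,\dots,y_n$. Then $x$ and $y$
lie in the ideal $[c]W+p^{n+1}W$, hence so does $z=x\pm y$. Therefore
$z_n\in c\kappa^\circ$ and
$|z_n|p^{-sn}\le|c|p^{-sn}\le\max\{|x|_s,|y|_s\}$, which is the ultrametric
inequality. Next, $xy\equiv\sum_{i+j<n}[x_iy_j]p^{i+j}$ modulo $p^nW$, so
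$|xy|_s\le\max\{|x|_s|y|_s,\,p^{-sn}\}$ for every $n$. Finally, for $x\ne0$ the
real-valued function $\log|x|_s$ is a supremum of affine functions of $s$, so it
is convex and hence continuous on $(0,\infty)$.
\end{proof}

\begin{defn}
Let $A^+_{\kappa,n}$ and $A_{\kappa,n}$ be the completions of $W[1/p]$ and of
$\bW_\kappa$ for the norm $\max\{|\cdot|_{1/n},|\cdot|_n\}$. The Fr\'echet
bornological algebras of Fargues and Fontaine are
\[
A_\kappa^+=\varprojlim A^+_{\kappa,n},\qquad A_\kappa=\varprojlim A_{\kappa,n}.
\]
\end{defn}

Here, as in Example \ref{exa:Qp}, the $n$-th norm dominates $|\cdot|_s$ for
$1/n\le s\le n$. This gives the transition maps and extends every $|\cdot|_s$ to
the limits.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
The map $T^q\mapsto t^q$ is an isometric isomorphism $\cQ_r\bc\F_p\cong\kappa$,
where $\F_p$ has the trivial norm. The map $T^q\mapsto[t^q]$ induces an
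isomorphism of Fr\'echet bornological algebras
\[
\cQ_r^+\bc(\Q_p)_{(0,\infty)}\cong A_\kappa^+ ,
\]
which preserves $|\cdot|_s$ for every $s>0$.
\end{thm}
\begin{proof}
The first assertion holds because both sides are the completion of $\F_p[\Q]$ for
the same norm. For the second, the Teichm\"uller map being multiplicative, we have
a homomorphism of $\Q_p$-algebras
\[
\iota:\Q_p[\Q^+]\to W[1/p],\qquad \sum a_qT^q\mapsto\sum a_q[t^q].
\]

\emph{The map $\iota$ is an isometry.} Let $f=\sum a_qT^q$ be a finite sum with
non-zero coefficients. By \eqref{eqn:homog},
\[
|a_q[t^q]|_s=|a_q|^sr^q .
\]
The logarithms of these numbers are affine functions of $s$ with distinct constant
terms $q\log r$, so any two of them agree for at most one $s$. Hence, for all but
finitely many $s$, the terms of $\iota(f)$ have pairwise distinct norms, and the
ultrametric inequality gives
\[
|\iota(f)|_s=\max_q|a_q|^sr^q=|f|_s .
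\]
Both sides are continuous in $s$, so this holds for every $s>0$.

\emph{The image of $\iota$ is dense.} The subring $P=\iota(\Z[\Q^+])$ contains $p$
and $[t]$. It maps onto $W/(p,[t])=\kappa^\circ/t\kappa^\circ$, which is spanned by
the monomials $t^q$. Thus $W=P+pW+[t]W$, and substituting this equality into
itself gives
\[
W=P+\sum_{i+j=k}p^i[t]^jW\qquad\text{for every }k\ge1.
\]
By \eqref{eqn:homog} the elements of the last sum have norm at most
$\max\{p^{-s},r\}^k$. So every element of $W$ is the limit of a sequence in $P$,
for all $s$ at once. Dividing by powers of $p$, the image of $\iota$ is dense in
$W[1/p]$.

It follows that $\iota$ extends to isometric isomorphisms of Banach rings
$\cQ_r^+\bc K_n\cong A^+_{\kappa,n}$, compatible as $n$ varies. By Proposition
\ref{prop:commute} their limit is the required isomorphism.
\end{proof}

\begin{rmk}
One may also regard $A_\kappa^+$ as a Fr\'echet $\Q_p$-algebra with its von Neumann
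bornology. As the isomorphism is $\Q_p$-linear and preserves each of the defining
norms, it is a topological and bornological isomorphism in this sense too.
\end{rmk}

The same proof gives the isomorphisms of algebras in Corollaries 6.6 and 6.8 of
\cite{BBK}.

\begin{cor}\label{cor:full}
There is an isomorphism $\cQ_r\bc(\Q_p)_{(0,\infty)}\cong A_\kappa$ of Fr\'echet
bornological algebras which preserves every $|\cdot|_s$.
\end{cor}
\begin{proof}
Multiplication by $T$ and by $[t]$ scales each norm by $r$. Inverting these two
elements therefore extends $\iota$ to an isometry $\Q_p[\Q]\to\bW_\kappa$ with
dense image. Complete and pass to the limit as before.
\end{proof}

\begin{cor}
Theorem \ref{thm:main} and Corollary \ref{cor:full} remain true if $\Q$ is replaced
by any $p$-divisible subgroup $\Gamma\subset\R$ containing $1$, for instance
$\Z[1/p]$, and $\kappa$ by the completion of $\F_p[\Gamma]$ for the norm with
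$|t^q|=r^q$.
\end{cor}
\begin{proof}
This completion is a valued field, since a non-zero element is a monomial times
$1+h$ with $|h|<1$, and it is perfect since $\Gamma=p\Gamma$. Its valuation ring
modulo $t$ is spanned by monomials. Nothing else about $\Q$ was used.
\end{proof}

\appendix

\section{The $\ell^1$ base change}

Let $M\bcl E$ be defined as in Definition \ref{defn:base_change}, but using the
families for which $\sum_m\|a_m\|\,|m|$ is finite, with this sum as the norm. We
show that Theorem \ref{thm:main} fails for this base change and describe what
remains of it.

A subset of a bornological module $\indlim E_i$ is \emph{bounded} if it is a
norm-bounded subset of some $E_i$. Morphisms send bounded sets to bounded sets. An
element of a bornological ring is \emph{power-bounded} if its powers form a
bounded set. We shall use that
\begin{equation}\label{eqn:power}
|f^k|_s=|f|_s^k\qquad(f\in\Q_p[\Q^+],\ k\ge1).
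\end{equation}
Indeed, if $q$ is the least exponent at which the maximum defining $|f|_s$ is
attained, then the coefficient of $T^{kq}$ in $f^k$ is $a_q^k$ plus terms of
smaller absolute value. By continuity \eqref{eqn:power} also holds in the
completions, and hence in $A_\kappa^+$ by Theorem \ref{thm:main}.

\begin{prop}\label{prop:false}
There is no isomorphism of bornological rings between
$\cQ_r^+\bcl(\Q_p)_{(0,\infty)}$ and $A_\kappa^+$, and none between
$\cQ_r\bcl\F_p$ and $\kappa$.
\end{prop}
\begin{proof}
By \eqref{eqn:power} a power-bounded element of $A_\kappa^+$ satisfies
$|f|_s\le1$ for all $s$. So the set of power-bounded elements of $A_\kappa^+$ is
bounded (take $\phi=1$ in Lemma \ref{lemma:limit}). The same is true of $\kappa$.
We show that it is false for the two $\ell^1$-rings.

Write $(\Q_p)_{(0,\infty)}=\indlim R_\phi$ as in Lemma \ref{lemma:limit}, and put
\[
g_N=\sum_{j=1}^N T^{1+j/N}\qquad(N\ge1).
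\]
The power $g_N^k$ has at most $kN$ terms, its exponents are at least $k$, and its
coefficients are integers, which have norm at most $1$ in $R_\phi$. Therefore, in
$\cQ_r^+\bcl R_\phi$,
\[
\|g_N^k\|\le kNr^k,\qquad \|g_N\|\ge Nr^2\,\|1\|_\phi .
\]
The first inequality shows that each $g_N$ is power-bounded. The second holds for
every $\phi$ and shows that the set $\{g_N\}_{N\ge1}$ is not bounded. The same
estimates apply with $\F_p$ in place of $R_\phi$.
\end{proof}

\begin{rmk}
The appendix of \cite{BBK} compares sums with suprema by shrinking the radius.
This works for exponents in $\N$, where $\sum_q\theta^q$ converges for
$0<\theta<1$. For exponents in $\Q^+$ the same sum diverges, and this is where the
two base changes part.
\end{rmk}

The theorem is restored if the $\ell^1$-norms are replaced by their spectral
semi-norms $|f|_{\rm sp}=\lim_k\|f^k\|^{1/k}$.

\begin{prop}
The completion of $\cQ_r^+\bcl K_n$ for its spectral semi-norm is isometrically
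isomorphic to $A^+_{\kappa,n}$.
\end{prop}
\begin{proof}
Put $\nu=\max\{|\cdot|_{1/n},|\cdot|_n\}$. If $f$ is a sum of $m$ monomials, then
$f^k$ has at most $(k+1)^m$ terms, so by \eqref{eqn:power} its $\ell^1$-norm
satisfies
\[
\nu(f)^k\le\|f^k\|\le(k+1)^m\,\nu(f)^k .
\]
Hence $|f|_{\rm sp}=\nu(f)$ on $\Q_p[\Q^+]$. The spectral semi-norm of a
commutative Banach ring is subadditive and bounded by the norm (cf. Section 1.3 of
\cite{Ber}), so $\Q_p[\Q^+]$ is dense for it. The completion in question is thus
that of $\Q_p[\Q^+]$ for $\nu$, which was identified with $A^+_{\kappa,n}$ in the
proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
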